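\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Homogeneous solutions]{Rigidity for homogeneous solutions to the degenerate sigma-2 equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the viscosity solutions of $\sigma_2(D^2u)=0$ that are homogeneous of degree greater than one and at most two. They are quadratic forms or convex functions of one variable. No regularity or convexity is assumed. The proof combines a Jacobi inequality for mollifications with a barrier obtained from the Legendre--Lewy transform of the singular set.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we classify the homogeneous singularity models of the degenerate quadratic Hessian equation
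\begin{equation}\label{eq}
\sigma_2(D^2u)=\tfrac12\left[(\Delta u)^2-|D^2u|^2\right]=0,\qquad \Delta u\ge0 .
\end{equation}
Solutions are continuous and are understood in the viscosity sense.

\begin{thm}\label{main}
Let $u$ solve \eqref{eq} on $\mathbb R^n$, $n\ge2$, and let $u(rx)=r^\gamma u(x)$ for all $r>0$, where $1<\gamma\le2$. Then either $u$ is a quadratic form, or
\begin{equation}\label{1d}
u(x)=a\,(e\cdot x)_+^\gamma+b\,(e\cdot x)_-^\gamma
\end{equation}
for a unit vector $e$ and constants $a,b\ge0$.
\end{thm}

All the functions \eqref{1d} are solutions. As an application, let $u$ be an admissible viscosity solution of $0\le\sigma_2(D^2u)\le1$ near the origin. If $r^{-\gamma}(u-\ell)(rx)$ converges locally uniformly as $r\to0$ for some affine $\ell$ and some $\gamma\in(1,2)$, then the limit has the form \eqref{1d}.

For uniformly elliptic equations $F(D^2u)=0$ with $F\in C^1$, Nadirashvili and Yuan \cite{NY} ruled out homogeneous solutions of degree strictly between one and two. If $F$ is concave, the Evans--Krylov theorem also settles degree two. Equation \eqref{eq} is concave, but its ellipticity is lost at every Hessian of rank one, and \eqref{1d} shows that both conclusions fail.

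The nondegenerate equation $\sigma_2(D^2u)=1$ has interior Hessian estimates. These are due to Warren and Yuan \cite{WY} in dimension three, to Shankar and Yuan for semiconvex solutions \cite{SY1} and in dimension four \cite{SY2}, and to Li and Wu \cite{LW} in general. Chen, Zhou and Zhu \cite{CZZ} and Hung, Liu and Trudinger \cite{HLT} treat rough positive right hand sides. No such estimate holds for \eqref{eq}, whose entire solutions appear as blow-up limits in \cite{M} and \cite{QYZZ}. Mooney \cite{M} raised the question of what the homogeneous models look like, in the case of degree one. He also noticed that the distance to any minimal hypersurface is a supersolution of \eqref{eq}. This suggests looking for solutions that are singular along a minimal cone, such as the Simons cone. Theorem \ref{main} shows that for $1<\gamma\le2$ the cone must be a hyperplane, even in the dimensions where nonflat area minimizing cones exist. We know of no earlier classification in this range of degrees.

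Section \ref{prelim} contains the two main tools. The first is a Jacobi inequality. Those in \cite{WY,SY1} are pointwise inequalities for the largest Hessian eigenvalue of a smooth solution. Ours, Proposition \ref{jac}, concerns the difference between $u$ and its mollification, with the radius as an extra variable. Optimizing over the radius goes back to the regularizations of Kiselman and Demailly \cite{D}; a different nonlocal substitute for the Hessian is used in \cite{HLT}. We deduce that $u$ vanishes on its singular set, and that this set obeys the maximum principle of a minimal hypersurface, in the spirit of White \cite{W} and of the contact set argument in \cite{CZZ}. The second tool is the Legendre--Lewy transform of \cite{CY,SY1}, which we apply to the singular set rather than to $u$. It produces a strict supersolution of degree two, which forces $u\le0$ on the convex hull of the singular set. This step draws on the convex envelope method of Alvarez, Lasry and Lions \cite{ALL} and on Andrews' touching balls \cite{A}. Theorem \ref{main} is proved in Section \ref{proof}.

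Our argument needs $\gamma>1$, so it does not cover degree one. It also does not classify nonhomogeneous entire solutions of quadratic growth.

\section{Preliminaries}\label{prelim}

For symmetric matrices we write $A:B=\tr AB$, $|A|^2=A:A$, and $A(\xi,\zeta)=A\xi\cdot\zeta$. For a hyperplane $V$, the symbols $D_V$, $\tr_V$ and $\Delta_V=\tr_VD^2$ denote the gradient, trace and Laplacian along $V$. Equation \eqref{eq} reads $G(D^2u)=0$, where
\begin{equation}\label{G}
G(A)=\tr A-|A|=\min_{|N|\le1}(I-N):A .
\end{equation}
Since $0\le I-N\le2I$, the operator $G$ is degenerate elliptic on all symmetric matrices. Test functions from above satisfy $G\ge0$, and those from below satisfy $G\le0$.

A subsolution is subharmonic for each constant coefficient operator $(I-N):D^2$ with $|N|<1$. Hence its Hessian is a measure with $|D^2u|\le\Delta u$. Its mollifications are subsolutions, and, taking $N=\nu\otimes\nu$, its restrictions to hyperplanes are subharmonic.

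Solutions are locally Lipschitz. Indeed, on a ball $B_R$ let $u^\varepsilon$ be the smooth admissible solution of $\sigma_2=\varepsilon$ with smooth boundary values tending to $u$ \cite{CNS}. Then $u^\varepsilon$ is a strict subsolution and $u^\varepsilon-C(n)\sqrt\varepsilon|x|^2$ is a strict supersolution of $G=0$, so $u^\varepsilon\to u$ uniformly. Now use Trudinger's estimate $\|Du^\varepsilon\|_{L^\infty(B_{R/2})}\le C(n)R^{-1}\|u^\varepsilon\|_{L^\infty(B_R)}$ \cite{T}.

Fix a smooth, radial, radially nonincreasing mollifier $\rho$ that is positive exactly on $B_1$. Define radial functions $\rho_1,\rho_2$, supported in $\overline B_1$, by $D\rho_1=-z\rho$ and $D\rho_2=-z\rho_1$. Then
\[
0\le\rho_1\le\rho,\qquad D^2\rho_2=\rho\,z\otimes z-\rho_1I .
\]
Put
\[
U(x,t)=\int u(x+tz)\rho(z)\,dz .
\]
Then $U_t=t^{1-n}\int\rho_1((\cdot-x)/t)\,\Delta u\ge0$. Integration over radii between $3t/2$ and $2t$ gives
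\begin{equation}\label{mass}
t^{2-n}\Delta u(B_t(x))\le C(n)\,[U(x,2t)-U(x,t)]\le C(n)\,[U(x,2t)-u(x)] .
\end{equation}
By Morrey's lemma, a bound $U-u\le Ct^{1+\alpha}$ on an open set, with $0<\alpha\le1$, therefore implies $u\in C^{1,\alpha}_{\rm loc}$ there.

\subsection{Jacobi inequality}

Below, $D$ acts on $x$ only.

\begin{prop}\label{jac}
Let $u$ solve \eqref{eq} on $\mathbb R^n$, and let $\psi$ be smooth and positive. Suppose that $U-u-\psi$ has a local maximum at $(x,t)$ and is no larger at $(x,2t)$. Write $w=\psi(x,t)$. Suppose that $\psi(x,2t)\le4w$ and that, at $(x,t)$,
\[
t\psi_t\ge w/2,\qquad t\psi_t-t^2\psi_{tt}\ge\theta w,\qquad |D^2\psi|\le\Lambda^2w,
\]
where $0<\theta\le1\le\Lambda$. If $\epsilon=t\Lambda/\theta^2$ is below a dimensional constant, then there is a unit vector $\nu$ such that, with $V=\nu^\perp$ and $C=C(n)$,
\begin{equation}\label{J}
|D_V\psi_t|^2\le(1+C\epsilon)\left(\psi_{tt}+C\epsilon w/t^2\right)\left(\Delta_V\psi+C\epsilon\Lambda^2w\right).
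\end{equation}
If moreover $u$ is homogeneous of degree $\gamma\in(1,2]$ and $|x|\le2$, then
\begin{equation}\label{E}
|\nu\cdot x|\le C\epsilon,\qquad \gamma(\gamma-1)|U(x,t)|\le C\epsilon w/t^2 .
\end{equation}
\end{prop}

For $\psi=t^2e^{\varphi(x)}$, the leading part of \eqref{J} is the familiar $\Delta_V\varphi\ge|D_V\varphi|^2$.

\begin{proof}
\textit{Step 1. The rescaled Hessian measure.}
Let $v(z)=u(x+tz)/w$ and $\mu=\Delta v$. Then $D^2v=M\,d\mu$ with $\tr M=1$ and $|M|\le1$. Differentiation of $U$ gives
\begin{gather*}
\frac{tU_t}{w}=\int\rho_1\,d\mu,\qquad \frac{t^2D^2U}{w}=\int\rho M\,d\mu,\\
k:=\frac{t^2DU_t}{w}=\int\rho Mz\,d\mu,\qquad b_0:=\frac{t^2U_{tt}}{w}=\int\rho M(z,z)\,d\mu .
\end{gather*}
Set $g=t^2D\psi_t/w$ and $b=t^2\psi_{tt}/w$. At the maximum, $U_t=\psi_t$ and $b_0\le b$. Also $U(x,2t)-U(x,t)\le3w$. With \eqref{mass}, we obtain
\begin{equation}\label{bounds}
\frac12\le\int\rho\,d\mu\le C,\qquad \int D^2\rho_2:M\,d\mu=b_0-\frac{t\psi_t}{w}\le-\theta .
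\end{equation}

\textit{Step 2. Use of the equation.}
Let $\sigma=b-b_0+\epsilon$ and $q=(k-g)/\sigma$. Up to a constant, the function
\[
x'\longmapsto(U-\psi)\bigl(x',\,t+q\cdot(x'-x)\bigr)
\]
touches $u$ from below at $x$. Its Hessian, multiplied by $t^2/w$, is at least
\[
\int\rho M\,d\mu-\frac{t^2}{w}D^2\psi+\frac{(k-g)\otimes(k-g)}{\sigma}.
\]
By \eqref{G} there is $F=I-N$ with $|N|\le1$ such that
\begin{equation}\label{touch}
\kappa+\frac{F(k-g,k-g)}{\sigma}\le\frac{t^2}{w}F:D^2\psi,\qquad\text{where }\kappa=\int\rho\,F:M\,d\mu .
\end{equation}
Since $F:M=1-N:M\ge\frac12|M-N|^2$, it follows that
\begin{equation}\label{var}
\int\rho\,|M-N|^2\,d\mu\le2\kappa\le Ct^2\Lambda^2 .
\end{equation}
Put $\delta=\sqrt\kappa/\theta$. Then $\delta\le C\epsilon$ and $\delta^2\le C\epsilon\sqrt\kappa$.

\textit{Step 3. The matrix $N$ has almost rank one.}
The tensor
\[
T_{ijlm}=\int(\rho_2)_{lm}M_{ij}\,d\mu=\int(\rho_2)_{ijlm}\,v\,dz
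\]
is fully symmetric. By \eqref{bounds} and \eqref{var},
\[
T_{ijlm}=N_{ij}Q_{lm}+O(\sqrt\kappa),\qquad Q=\int D^2\rho_2\,d\mu .
\]
Also $\sum T_{ijij}\le-\theta$, so $|Q|\ge\theta/2$. Let $\nu'$ be a unit eigenvector of $Q$ whose eigenvalue has modulus at least $c(n)\theta$. Contract $N_{ij}Q_{lm}-N_{lj}Q_{im}=O(\sqrt\kappa)$ with $\xi_i\nu'_l\nu'_m$, where $\xi\perp\nu'$ is a unit vector. This gives $|N\xi|\le C\delta$. Moreover $\tr N=1+O(\sqrt\kappa)$ by \eqref{var}. Hence $N=\nu'\otimes\nu'+O(\delta)$.

Let $\nu=\nu'+O(\delta)$ be the top unit eigenvector of $N$, and let $V=\nu^\perp$. Since $N(\nu,\nu)\le1$,
\[
0\le\tr_VM=F:M+(N-\nu\otimes\nu):M\le F:M+C\delta\,|M-\nu\otimes\nu| .
\]
We conclude that
\begin{equation}\label{rank}
\int\rho\,|M-\nu\otimes\nu|^2\,d\mu+\int\rho\,\tr_VM\,d\mu\le C\delta^2 .
\end{equation}

\textit{Step 4. The gradient term.}
Let $P$ be the orthogonal projection on $V$, and let $\xi\in V$ be a unit vector. The tensor $\int\rho z_lM_{ij}\,d\mu=-\int(\rho_1)_{ijl}\,v\,dz$ is fully symmetric. Therefore
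\[
k\cdot\xi=\int\rho\,(z\cdot\nu)M(\nu,\xi)\,d\mu+\int\rho\,(z\cdot\xi)\tr_VM\,d\mu .
\]
The last integral is $O(\epsilon\sqrt\kappa)$. Since $N(\nu,\xi)=0$, we have $2M(\nu,\xi)^2\le|M-N|^2$. By \eqref{rank}, $\int\rho\,(z\cdot\nu)^2d\mu=b_0+O(\delta)$. The Cauchy--Schwarz inequality now gives $|Pk|^2\le(b_0+C\epsilon)\kappa$, with $b_0+C\epsilon>0$. Applying it again,
\[
|Pg|^2\le\bigl(|Pk|+|P(k-g)|\bigr)^2\le(b_0+C\epsilon+\sigma)\left(\kappa+\frac{|P(k-g)|^2}{\sigma}\right).
\]
Because $\nu$ is an eigenvector of $F\ge0$ and $F=P+O(\delta)$, we have $F\ge(1-C\delta)P$. Thus \eqref{J} follows from \eqref{touch}.

\textit{Step 5. Homogeneity.}
Write $X=x+tz$. Euler's relation for $\Delta u$ says that
\[
\int X\cdot D\zeta\,d\mu=-t(n+\gamma-2)\int\zeta\,d\mu
\]
for every test function $\zeta$. With $\zeta=(\rho_2)_l$ this gives $|Qx|\le Ct$. Hence $|\nu'\cdot x|\le Ct/\theta$, which proves the first part of \eqref{E}. Euler's relation for $u$ gives
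\[
\gamma(\gamma-1)U(x,t)=\frac{w}{t^2}\int\rho\,M(X,X)\,d\mu .
\]
The second part follows from \eqref{rank} and $|\nu\cdot X|\le C\epsilon$.
\end{proof}

\subsection{The singular set}

From now on $u$ is as in Theorem \ref{main}, and constants may depend on $u$.

\begin{prop}\label{holder}
There is $\alpha=\alpha(n,\gamma)\in(0,1/8]$ such that $U-u\le Ct^{1+\alpha}$ on bounded sets. In particular $u\in C^{1,\alpha}_{\rm loc}(\mathbb R^n)$.
\end{prop}

\begin{proof}
Let $\alpha\le(\gamma-1)/8$. For $\varepsilon>0$ take the least $K=K_\varepsilon$ such that
\[
U-u\le\psi:=K\left(t^{1+\alpha}|x|^{\gamma-1-\alpha}+\varepsilon t^{1-\alpha}|x|^{\gamma-1+\alpha}\right)\quad\text{for }0<t\le|x| .
\]
Both sides are homogeneous of degree $\gamma$ in $(x,t)$, and $U-u\le Ct$ on $|x|=1$. So $K_\varepsilon$ is finite and, if it is positive, equality holds at some point with $|x|=1$.

Suppose that $K_\varepsilon\to\infty$ as $\varepsilon\to0$. Then $t\to0$ at these points. There $|t\psi_t-w|\le\alpha w$ and $|t^2\psi_{tt}|\le2\alpha w$, so Proposition \ref{jac} applies with $\theta=1/2$ and $\Lambda=C(n)$. The vector $D\psi_t$ is radial, and
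\[
x\cdot D\psi_t=(\gamma-1)\psi_t-t\psi_{tt}\ge(\gamma-1-3\alpha)w/t .
\]
Since $\nu\cdot x\to0$, inequality \eqref{J} yields $(\gamma-1-3\alpha)^2\le C(n)\alpha$. This is false for small $\alpha$. Thus $K_\varepsilon$ is bounded, and homogeneity gives $U-u\le Ct^{1+\alpha}(|x|+t)^{\gamma-1-\alpha}$ everywhere.
\end{proof}

Call a closed set $Y$ \emph{weakly minimal} if the following holds. Whenever a smooth function $\varphi$, restricted to $Y$, has a local maximum at $z$ and $D\varphi(z)\ne0$, then
\begin{equation}\label{min}
\Delta_V\varphi(z)\le0\qquad\text{for }V=D\varphi(z)^\perp .
\end{equation}
Let $Z$ be the set of points that have no neighborhood in which $u$ is $C^{1,1}$. It is a closed cone, possibly empty.

\begin{prop}\label{sing}
The set $Z$ is weakly minimal, and $u=0$ on $Z$.
\end{prop}

\begin{proof}
Let $z\in Z$; by scaling we may assume $|z|\le1$. Let $r\le1$, and let $\eta\le1$ be a smooth function on $\overline B_r(z)$ with $\eta(z)>0$ and $\eta<0$ on $Z\cap\partial B_r(z)$. With $s=\alpha/4$, consider
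\[
\psi=Kt^2(2-t^s)\,\eta^{-1/s}\qquad\text{on }\{\eta>0\}\times(0,1].
\]
The supremum of $U-u-\psi$ is positive for every $K$, since otherwise $u$ would be $C^{1,1}$ near $z$. Wherever $U-u\ge\psi$ we have $\psi\le Ct^{1+\alpha}$, and so
\begin{equation}\label{small}
t^s\le CK^{-s}\eta .
\end{equation}
Hence the supremum is attained. On the compact set $\{\eta\ge0\}\cap\partial B_r(z)$, which misses $Z$, we have $U-u\le Ct^2$. For large $K$ the maximum point $(x,t)$ is therefore interior, and $t<1/2$.

At this point $t\psi_t/w$ and $t^2\psi_{tt}/w$ are both $2+O(t^s)$, and their difference is at least $st^s$. Apply Proposition \ref{jac} with $\theta=st^s$ and $\Lambda=C/\eta$. By \eqref{small}, $\epsilon\le Ct^{1-3s}$, and both $\epsilon$ and $t^s$ are $o(\eta)$ as $K\to\infty$. From \eqref{E} we get $|U(x,t)|\le Ct^{\alpha-3s}\to0$. Together with \eqref{J}, this gives at $x$
\begin{equation}\label{contact}
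u=o(1),\qquad\Bigl(\frac1s-1\Bigr)\frac{|D_V\eta|^2}{\eta}+\Delta_V\eta\le o(1).
\end{equation}

Taking $\eta=r^2/2-|x-z|^2$ and letting $r\to0$, we find $u(z)=0$. Next let $\varphi$ be as in \eqref{min}, and take $\eta=\varphi-\varphi(z)-|x-z|^4+r^4/2$. Then $\eta\le Cr$, so \eqref{contact} gives $|D_V\eta|^2\le Cr$ and $\Delta_V\eta\le o(1)$. Let $K\to\infty$ and then $r\to0$. The hyperplanes $V$ converge to $D\varphi(z)^\perp$, and \eqref{min} follows.
\end{proof}

\subsection{Legendre--Lewy transform of a cone}

Let $Y$ be a nonempty weakly minimal closed cone. The function that equals $0$ on $Y$ and $+\infty$ elsewhere has the Legendre--Lewy transform $p\mapsto\sup_{z\in Y}(p\cdot z-|z|^2/2)$. Transforming back gives its semiconvex envelope
\begin{equation}\label{Phi}
\Phi(x)=\min\Bigl\{\tfrac12\sum s_j|z_j-x|^2:\ z_j\in Y,\ s_j>0,\ \sum s_j=1,\ \sum s_jz_j=x\Bigr\}.
\end{equation}
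Since $|z|^2$ is superlinear, $\Phi$ is lower semicontinuous, and the minimum is attained for $x\in\conv Y$. Off $\conv Y$ we have $\Phi=+\infty$. The function $\Phi$ is homogeneous of degree two, and $\Phi\ge\frac12\dist(\cdot,Y)^2$.

\begin{prop}\label{super}
Let $\psi$ be smooth, and let $\psi-\Phi$ have a local maximum at $x$, where $0<\Phi(x)<\infty$. Put $R^2=|D\psi(x)|^2+2\Phi(x)$ and $\vartheta=2\Phi(x)/R^2$. Then there is $F=I-N$ with $|N|\le1$ such that
\[
F:D^2\psi(x)\le-\vartheta,\qquad|F\,D\psi(x)|\le4\vartheta R .
\]
\end{prop}

\begin{proof}
\textit{Step 1. Variation of the weights.}
Let $(z_j,s_j)$ realize \eqref{Phi} at $x$. The function
\[
\Xi=\psi(X)+\tfrac12|X|^2-\tfrac12\sum s_j|z_j|^2,\qquad X=\sum s_jz_j,
\]
has a local maximum there among points of $Y$ and weights of sum one. Let $p=x+D\psi(x)$ and $B=I+D^2\psi(x)$. The first variation of the weights shows that $|z_j-p|$ does not depend on $j$. Averaging its square shows that it equals $R$. Set
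\[
\nu_j=\frac{z_j-p}{R},\qquad m=\sum s_j\nu_j=-\frac{D\psi(x)}{R},\qquad S=\sum s_j(\nu_j-m)\otimes(\nu_j-m).
\]
Then $\tr S=1-|m|^2=\vartheta$. The second variation of the weights gives $B\le0$ on the range of $S$. Hence
\begin{equation}\label{wt}
(3S-S^2):B\le0 .
\end{equation}

\textit{Step 2. Variation of the points.}
We have $D_{z_j}\Xi=-s_jR\nu_j\ne0$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero function on each copy of $Y$, with the test function $-\Xi$. For each $\varepsilon>0$ it gives matrices $X_j$ such that $(s_jR\nu_j,X_j)$ is a limiting superjet at $z_j$ of the zero function on $Y$, and
\[
\operatorname{diag}(X_j)\le-D_z^2\Xi+\varepsilon(D_z^2\Xi)^2 .
\]
Let $P_j=I-\nu_j\otimes\nu_j$. By \eqref{min}, $P_j:X_j\ge0$. Evaluate the matrix inequality on $(P_1e_l,P_2e_l,\dots)$, sum over an orthonormal basis $e_l$, and let $\varepsilon\to0$. Since $\sum s_jP_j=I-m\otimes m-S$, we obtain
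\begin{equation}\label{pt}
(I-m\otimes m-S)^2:B\le n-1 .
\end{equation}

\textit{Step 3. The matrix $F$.}
Let $F=(I-m\otimes m-S)^2+3S-S^2$. Then $F=I-N$ with
\[
N=(1+\vartheta)\,m\otimes m-m\otimes Sm-Sm\otimes m-S .
\]
Write $a=|m|^2=1-\vartheta$, $q=S(m,m)\le\vartheta a$, and $r=|Sm|^2\le\vartheta q$. Then
\[
|N|^2=(1-\vartheta^2)^2+|S|^2+\bigl[2ar+2q^2-4(1+\vartheta)aq\bigr]+\bigl[4r-2(1+\vartheta)q\bigr].
\]
Both brackets are nonpositive and $|S|\le\vartheta\le1$, so $|N|\le1$. Adding \eqref{wt} and \eqref{pt},
\[
F:D^2\psi\le n-1-\tr F=\tr N-1=-\vartheta-\vartheta^2-2q .
\]
Finally, $Fm=(\vartheta^2+q)m+(1+a)Sm$ has length at most $4\vartheta$.
\end{proof}

\begin{prop}\label{hull}
The closure of $\conv Y$ is a hyperplane, a half-space, or $\mathbb R^n$. Let $v$ be a locally Lipschitz subsolution of \eqref{eq} that is homogeneous of degree $\gamma\in(1,2]$ and is $C^1$ on $\{v>0\}$. If $v\le0$ on $Y$, then $v\le0$ on $\overline{\conv Y}$.
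\end{prop}

\begin{proof}
If the first assertion fails, then $Y$ lies in a wedge $\{x_1\ge c|x_2|\}$, $c>0$, after a rotation. The function $x_2^2-x_1$ then violates \eqref{min} at the origin.

Suppose that $v>0$ somewhere in $\conv Y$. Let $\beta\in[1/4,\gamma/2)$ be such that, on the unit sphere, $v_+=o(\Phi^\beta)$ as $\Phi\to0$. The value $\beta=1/4$ qualifies, because $v\le C\dist(\cdot,Y)\le C\Phi^{1/2}$. For small $\varepsilon>0$ let
\[
K=K_\varepsilon=\sup\left\{\frac{v-\varepsilon\Phi^\beta}{\Phi^{\gamma/2}}:\ |x|=1,\ 0<\Phi(x)<\infty\right\}.
\]
Then $K\ge K_0>0$, with $K_0$ independent of $\beta$ and $\varepsilon$. By the choice of $\beta$ and the lower semicontinuity of $\Phi$, the supremum is attained at some $x_0$. Define $\psi$ near $x_0$ by
\[
v=f(\psi,x),\qquad f(s,x)=Ks^{\gamma/2}+\varepsilon s^\beta|x|^{\gamma-2\beta}.
\]
By homogeneity, $\psi\le\Phi$ near $x_0$, with equality at $x_0$. There
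\[
\frac{v}{4\Phi}\le f_s,\quad f_{ss}\le0,\quad|D_xf_s|\le(\gamma-2\beta)f_s,\quad|D_xf|+|D_x^2f|\le C(\gamma-2\beta)v .
\]

Assume first that $v$ is smooth near $x_0$, and take $F$ from Proposition \ref{super}. The chain rule gives
\[
0\le F:D^2v\le-f_s\vartheta+8(\gamma-2\beta)f_s\vartheta R+C(\gamma-2\beta)v .
\]
Since $v\le4f_s\Phi=2f_s\vartheta R^2$, we conclude that
\begin{equation}\label{key}
1\le C(n)(\gamma-2\beta)(R+R^2).
\end{equation}
In general, replace $v$ by its mollifications, which converge in $C^1$ near $x_0$, and subtract $|x-x_0|^4$ from the corresponding functions $\psi$. The maximum points converge to $x_0$, and the values of $\Phi$ at these points converge to $\Phi(x_0)$. So \eqref{key} persists.

On the other hand, $K\Phi^{\gamma/2}\le v\le C$ at $x_0$, and $|D\psi|\le C/f_s\le C\Phi/v$. Therefore
\[
R^2\le CK^{-2}\Phi^{2-\gamma}+2\Phi\le C\left(K^{-4/\gamma}+K^{-2/\gamma}\right).
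\]
With $\beta=1/4$, inequality \eqref{key} shows that $K_\varepsilon$ stays bounded as $\varepsilon\to0$. Hence $v\le C\Phi^{\gamma/2}$, and every $\beta\in[1/4,\gamma/2)$ qualifies. But $R$ is bounded in terms of $K_0$, so \eqref{key} fails for $\beta$ close to $\gamma/2$.
\end{proof}

\subsection{The linearized equation}

Off $Z$, equation \eqref{eq} holds almost everywhere. There we set
\[
L=F(x):D^2,\qquad F=I-N,\qquad N=D^2u/|D^2u|,
\]
with $N=0$ where $D^2u=0$. Then $Lu=0$, and $L[u(\cdot+h)]\ge0$ by \eqref{G}. We use Jensen's lemma \cite[Lemma A.3]{CIL} in the following form. If a $C^{1,1}$ function $w$ has a local maximum, then $Lw\le\varepsilon$ on a set of positive measure in each neighborhood of that point, for each $\varepsilon>0$.

\begin{prop}\label{hopf}
Let $\Omega$ be an open cone disjoint from $Z$. Suppose that on each compact subset of $\Omega$, for small $h>0$, the functions $w_h$ are $C^{1,1}$ and satisfy $Lw_h\ge0$. Suppose that
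\[
w^*(x)=\limsup_{h\to0,\ x'\to x}w_h(x')\le0\quad\text{in }\Omega,
\]
and that $Y=\{w^*=0\}$ is a cone. If a smooth $\varphi$ has a local maximum on $Y$ at $z$, and $D\varphi(z)\ne0$, then \eqref{min} holds and $Du(z)=0$.
\end{prop}

\begin{proof}
Assume $\varphi(z)=0$, and put $\nu=D\varphi(z)/|D\varphi(z)|$. Since $Y$ is a cone, $\nu\cdot z=0$. Let $\varphi_\Lambda=\varphi+\Lambda\varphi^2-|x-z|^4$. For small $r$, this function is negative on $Y\cap\partial B_r(z)$. For small $\delta>0$ and suitable $h$, the function $w_h+\delta\varphi_\Lambda$ therefore has an interior maximum in $B_r(z)$. So $L\varphi_\Lambda\le r$ on a subset of positive measure.

Let $r\to0$, using $D^2u\,x=(\gamma-1)Du$ almost everywhere. We obtain $|N_\Lambda|\le1$ and numbers $a_\Lambda$, bounded independently of $\Lambda$, with
\[
(I-N_\Lambda):\bigl(D^2\varphi+2\Lambda\,D\varphi\otimes D\varphi\bigr)(z)\le0,\qquad(\gamma-1)Du(z)=a_\Lambda N_\Lambda z .
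\]
As $\Lambda\to\infty$, the inequality forces $N_\Lambda(\nu,\nu)\to1$, hence $N_\Lambda\to\nu\otimes\nu$. Both claims follow.
\end{proof}

\begin{prop}\label{split}
If $u$ vanishes on a hyperplane $H$ through the origin and $Z\subset H$, then $u$ has the form \eqref{1d}.
\end{prop}

\begin{proof}
Write $x=(x',y)$ with $H=\{y=0\}$, and let $D'$ and $\Delta'$ act on $x'$. It suffices to show that $D'u=0$ for $y>0$.

\textit{Step 1. The gradient vanishes on $H$} (compare \cite{M}).
Let $\bar u$ be a mollification of $u$ in $x'$ alone. Locally $|u|\le Cy$, so $|D'^2\bar u|\le Cy$. Since $\bar u$ is a subsolution, $\Delta'\bar u\ge0$ and
\[
|D'\bar u_y|^2\le\bar u_{yy}\,\Delta'\bar u+\sigma_2(D'^2\bar u)\quad\text{a.e. in }\{y>0\}.
\]
The left side is continuous up to $H$. If it were positive at a point of $H$, then $\bar u_{yy}\ge c/y$ nearby, although $\bar u_y$ is bounded. So $u_y$ is constant on $H$, and it is zero by homogeneity. By Proposition \ref{holder}, on bounded sets
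\begin{equation}\label{decay}
|Du|\le Cy^\alpha,\qquad|u|\le Cy^{1+\alpha}.
\end{equation}

\textit{Step 2. A Bernstein type barrier near $H$.}
Let $\beta=\alpha/2$ and $A>0$. Consider the function
\[
W=W_0-Au^2W_1,\qquad W_0=y^\beta|x'|^{\gamma-1-\beta},\quad W_1=y^{\beta-2}|x'|^{1-\gamma-\beta},
\]
which is homogeneous of degree $\gamma-1$. For $1/2\le|x'|\le2$ and $0<y<1$, the Cauchy--Schwarz inequality for $F$ and the equation $Lu=0$ give
\begin{align*}
LW_0&\le y^{\beta-2}\left(-cF_{yy}+Cy^2\right),\\
L(u^2W_1)&\ge W_1\left[F(Du,Du)-Cu^2\left(F_{yy}/y^2+1\right)\right].
\end{align*}
For a horizontal unit vector $\zeta$, the bound $|N|\le1$ implies $F(\zeta,\zeta)+F_{yy}\ge2-\sqrt2$. Hence
\[
F(Du,Du)\ge\tfrac12F(D'u,D'u)-u_y^2F_{yy}\ge\tfrac14|D'u|^2-|Du|^2F_{yy}.
\]
Using \eqref{decay}, we find constants $c_1,C_1>0$, independent of $A$, such that
\[
LW\le y^{\beta-2}\left[-c_1F_{yy}+C_1y^2-c_1A|D'u|^2+C_1Ay^{2\alpha}(F_{yy}+y^2)\right].
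\]
Given $c_0>0$, choose $A$ with $c_1Ac_0^2=C_1+2$. For all small $\varepsilon$, and for $1/2\le|x'|\le2$ and $0<y\le\varepsilon$, we then have $W\ge W_0/2$ and
\begin{equation}\label{LW}
LW\le-y^\beta\quad\text{a.e. where }|D'u|\ge c_0y .
\end{equation}

\textit{Step 3. Conclusion.}
Suppose that $u_\xi>0$ somewhere in $\{y>0\}$ for a horizontal unit vector $\xi$. Let $c$ be the maximum of $u_\xi/y^{\gamma-1}$ on $\{y\ge\varepsilon|x'|\}\setminus\{0\}$. For all small $\varepsilon$ we have $c\ge c_0$ with a fixed $c_0>0$. Fix $\varepsilon$ as in Step 2. The functions
\[
w_h=\frac{u(x+h\xi)-u(x)}{h}-cy^{\gamma-1}
\]
satisfy $Lw_h\ge0$, because $\gamma\le2$. They converge locally uniformly to $w=u_\xi-cy^{\gamma-1}$.

We claim that $w\le0$. Otherwise, by \eqref{decay}, the quotient $w/W$ attains a positive maximum $m$ on $\{|x'|=1,\ 0<y<\varepsilon\}$, say at $x_0$. By homogeneity, $w-mW$ has a local maximum at $x_0$. Near $x_0$ we have $u_\xi>c_0y$, so $L(w_h-mW)\ge my^\beta$ by \eqref{LW}. But for small $h$ the function $w_h-mW-|x-x_0|^4$ has a local maximum close to $x_0$. This contradicts Jensen's lemma.

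Thus $w\le0$, and $Y=\{w=0\}$ is a nonempty, relatively closed cone in $\{y>0\}$. On it $Du\ne0$. By Proposition \ref{hopf}, no ball touches $Y$ from outside, so $Y$ is the whole half-space. Then $u(x'+\xi,y)-u(x',y)=cy^{\gamma-1}$, which contradicts \eqref{decay}. Hence $u_\xi\le0$ for every horizontal $\xi$, that is, $D'u=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\textit{Case 1. The singular set $Z$ is nonempty.}
By Propositions \ref{sing} and \ref{hull}, $u\le0$ on $\overline{\conv Z}$, and this set contains a hyperplane $H$ through the origin. The restriction of $u$ to $H$ is subharmonic and attains its maximum at the origin. So $u=0$ on $H$.

If there were a point $z\in Z\setminus H$, then $\overline{\conv Z}$ would contain the half-space bounded by $H$ in which $z$ lies. Since $u(z)=0$, the subharmonic function $u$ would vanish near $z$, contrary to $z\in Z$. Hence $Z\subset H$, and Proposition \ref{split} gives \eqref{1d}.

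\medskip
\textit{Case 2. The singular set is empty.}
Then $D^2u$ is bounded near the origin and homogeneous of degree $\gamma-2$. If $\gamma<2$, it vanishes and $u=0$. So let $\gamma=2$.

Suppose first that $D^2u$ has rank at most one almost everywhere. Then $D^2u\ge0$, and Euler's relations give $u\ge0$ and $D^2u=Du\otimes Du/(2u)$ on $\{u>0\}$. Thus $\sqrt u$ is linear on each component of $\{u>0\}$. Each component is therefore a half-space, and \eqref{1d} holds.

Otherwise $u$ is twice differentiable at a point $x_0$ where $Q=D^2u(x_0)$ has rank at least two. Then $F_0=I-Q/|Q|$ is positive definite, so $G$ is smooth and uniformly elliptic near $Q$. By Savin's theorem \cite{S}, a viscosity solution of such an equation that is sufficiently close to the quadratic solution on $B_1$ is $C^2$ on $B_{1/2}$. After rescaling, this shows that $u$ is $C^2$ near $x_0$.

If $D^2u\le Q$ almost everywhere, then
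\[
0\le F_0:D^2u=-F_0:(Q-D^2u)
\]
gives $D^2u=Q$, and $u$ is a quadratic form. It remains to exclude the existence of a unit vector $e$ with $m:=\operatorname{ess\,sup}u_{ee}>Q(e,e)$. For such $e$, set
\[
w_h(x)=\frac{u(x+he)+u(x-he)-2u(x)}{h^2}-m\le0 .
\]
These functions satisfy $Lw_h\ge0$ and $w_{rh}(rx)=w_h(x)$, and their supremum over $x$ and $h$ is zero. Hence $Y=\{w^*=0\}$ is a closed cone that contains the origin. It does not contain $x_0$. By Proposition \ref{hopf}, $Y$ is weakly minimal, and $Du=0$ wherever a ball touches $Y$ from outside. Such points are dense in $\partial Y$. So $Du=0$ and $u=0$ on $\partial Y$.

Define $v=u_+$ off $Y$ and $v=0$ on $Y$. This is a locally Lipschitz subsolution, since a test function from above has a local minimum at any contact point where $v=0$. By Proposition \ref{hull},
\[
u\le0\quad\text{on }\overline{\conv Y}\setminus\operatorname{int}Y .
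\]

If $\overline{\conv Y}=\mathbb R^n$, take the largest open ball centered at $x_0$ that misses $Y$. In this ball $u$ is subharmonic and nonpositive, while $u=0$ and $Du=0$ at a boundary point. By Hopf's lemma $u$ vanishes in the ball, contrary to $Q\ne0$.

Otherwise $\overline{\conv Y}$ is a hyperplane $H$ or a half-space bounded by a hyperplane $H$. Then $u\le0$ on $H$, and hence $u=0$ on $H$ as in Case 1. Proposition \ref{split} shows that $u$ depends on one variable, contrary to $\operatorname{rank}Q\ge2$. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{QYZZ}

\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem[A]{A} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

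\bibitem[CY]{CY} S.-Y. A. Chang and Y. Yuan, \emph{A Liouville problem for the sigma-2 equation}, Discrete Contin. Dyn. Syst. 28 (2010), 659--664.

\bibitem[CZZ]{CZZ} R. Chen, X. Zhou and R. Zhu, \emph{Interior $C^{2,\alpha}$ regularity for the quadratic Hessian equation}, arXiv:2608.29484.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[D]{D} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in Contributions to Complex Analysis and Analytic Geometry, Vieweg, 1994, 105--126.

\bibitem[HLT]{HLT} J.-Y. Hung, J. Liu and N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem[LW]{LW} Z. Li and K. Wu, \emph{Interior Hessian estimates for the quadratic Hessian equation}, arXiv:2608.23233.

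\bibitem[M]{M} C. Mooney, \emph{Remarks on the quadratic Hessian equation}, arXiv:2505.14586.

\bibitem[NY]{NY} N. Nadirashvili and Y. Yuan, \emph{Homogeneous solutions to fully nonlinear elliptic equations}, Proc. Amer. Math. Soc. 134 (2006), 1647--1649.

\bibitem[QYZZ]{QYZZ} G. Qiu, J. Yan, X. Zhou and R. Zhu, \emph{A Liouville theorem for harmonic gradients in dimension three}, arXiv:2612.36527.

\bibitem[S]{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem[SY1]{SY1} R. Shankar and Y. Yuan, \emph{Hessian estimate for semiconvex solutions to the sigma-2 equation}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 30.

\bibitem[SY2]{SY2} R. Shankar and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension four}, Ann. of Math. 201 (2025), 489--513.

\bibitem[T]{T} N. S. Trudinger, \emph{Weak solutions of Hessian equations}, Comm. Partial Differential Equations 22 (1997), 1251--1261.

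\bibitem[WY]{WY} M. Warren and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. 62 (2009), 305--321.

\bibitem[W]{W} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016), 501--535.

\end{thebibliography}
\end{document}
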